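\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{tw}{Theorem}[subsection]
\newtheorem{lm}[tw]{Lemma}
\newtheorem{wn}[tw]{Corollary}
\newtheorem{stw}[tw]{Proposition}
\newenvironment{dow}{\noindent{\it Proof.}\ }{\hfill $\Box$\medskip}
\theoremstyle{definition}
\newtheorem*{df}{Definition}
\newtheorem{uw}[tw]{Remark}

\newcommand{\BR}{{\mathbb R}}
\newcommand{\SSS}{{\mathcal S}}
\newcommand{\AAA}{{\mathcal A}}
\newcommand{\ve}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\thesubsection}{\arabic{subsection}}
\numberwithin{equation}{subsection}

\begin{document}

\title{Parabolic systems with natural growth:\\ nonexistence of global weak solutions\\ under the angle condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For systems $\partial_tu-\Delta u=f(t,x,u,\nabla u)$ with quadratic growth in the gradient, the angle condition $\langle f,u\rangle\le0$ gives global a priori bounds in $L^\infty$ and in the energy norm. We prove that it does not give global weak solutions. For every dimension $d\ge3$, every number $n\ge2$ of equations and every open set, we construct a smooth nonlinearity and a smooth compactly supported initial datum for which the classical solution has no weak continuation past its first singular time. The nonlinearity obeys the natural bounds for its first derivatives, and the angle between $-f$ and $u$ can be made arbitrarily small. The associated system of quadratic backward stochastic differential equations has no bounded Markovian solution.
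\end{abstract}

\footnotetext{{\em Key words or phrases:} Parabolic systems, natural growth, angle condition, nonexistence, quadratic backward stochastic differential equations.}

\subsection{Introduction}

Let $\Omega\subset\BR^d$ be a nonempty open set, bounded or not. This paper is about the global solvability of the problem
\begin{equation}
\label{eq1.1}
\left\{
\begin{array}{l}
\partial_tu^k-\Delta u^k=f^k(t,x,u,\nabla u)\quad\mbox{in }(0,T)\times\Omega,\quad k=1,\dots,n,\medskip\\
u=0\quad\mbox{on }(0,T)\times\partial\Omega,\qquad u(0,\cdot)=\varphi,
\end{array}
\right.
\end{equation}
where $\varphi\in C_c^\infty(\Omega;\BR^n)$ and $f=f(t,x,y,z)$, $y\in\BR^n$, $z\in\BR^{n\times d}$, satisfies the angle (or one-sided) condition
\begin{equation}
\label{eq1.2}
\langle f(t,x,y,z),y\rangle\le0.
\end{equation}

If $f$ does not depend on the gradient, (\ref{eq1.2}) is essentially all that is needed for existence. Extending work of Orsina and Ponce \cite{OP}, Klimsiak \cite{K1} proved this for elliptic systems with diffuse measure data on arbitrary bounded open sets, by means of backward stochastic differential equations (BSDEs). Parabolic systems are treated in \cite{K2}. The angle condition itself comes from the theory of systems with natural growth, that is, quadratic growth in $z$ (see Landes \cite{L1,L2}). In that setting (\ref{eq1.2}) makes $|u|^2$ a subsolution, and so formally
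\begin{equation}
\label{eq1.3}
\|u\|_\infty\le\|\varphi\|_\infty,\qquad \int_0^T\!\!\int_\Omega|\nabla u|^2\le\tfrac12\|\varphi\|^2_{L^2}.
\end{equation}
These bounds place the right-hand side of (\ref{eq1.1}) in $L^1$. The basic question is whether they lead to a global weak solution.

For $n=1$ they do \cite{LSU,Ko}. They also do for systems whose growth in $z$ is $o(|z|^2)$ \cite[Chapter VII]{LSU}. For stationary systems the one-sided condition gives existence in the plane (Frehse \cite{F}), and more generally when the dimension equals the growth exponent (Beck and Frehse \cite{BeF}). In other dimensions Landes' existence theorem requires a relation between the size of the solution and the angle. The known global results for (\ref{eq1.1}) with natural growth rest on smallness \cite{S1,Te}, on a special algebraic structure \cite{BF,XZ}, or on a variational structure, as for the harmonic map flow \cite{CS}. In the language of BSDEs, the solvability of quadratic systems is a long-standing problem (see Peng \cite{Pe} and the introduction of \cite{XZ}).

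The negative results that we know of are of two kinds. Smooth solutions may develop singularities \cite{S2,CDY}, but this does not exclude a weak continuation, and for the harmonic map flow a global weak solution exists \cite{CS}. Frei and dos Reis \cite{FR} gave a quadratic BSDE system without solutions, but there the terminal condition is path dependent and there is no condition like (\ref{eq1.2}).

We show that for $d\ge3$ the answer to the question is negative. It remains negative under the following assumptions, in which $\gamma\in(0,\pi/2)$ is arbitrarily small.
\begin{enumerate}
\item[(A1)] $f$ is of class $C^\infty$ and $|f|\le C(1+|z|)^2$,
\item[(A2)] $|\partial_zf|\le C(1+|z|)$, $|\partial_yf|\le C(1+|z|)^2$, $|\partial_xf|\le C(1+|z|)^3$, $|\partial_tf|\le C(1+|z|)^4$,
\item[(A3)] $\langle f,y\rangle\le-\cos\gamma\,|f|\,|y|$,
\item[(A4)] $f^ky^k\le0$ for $k=1,\dots,n$.
\end{enumerate}
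The exponents in (A2) are those dictated by parabolic scaling, and (A4) is the coordinatewise sign condition of \cite{OP,K1}. Our main result, Theorem \ref{main}, states that for all $d\ge3$, $n\ge2$, $\gamma$ and $\Omega$ there are $\varphi$, $f$ satisfying (A1)--(A4), and a time $T^*>0$, with the following property. Problem (\ref{eq1.1}) has a unique solution on $(0,T^*)$, which is smooth and bounded, and it has no weak solution on $(0,T)$ for any $T>T^*$. No boundedness, continuity or energy inequality is required of the weak solution. By the results quoted above, neither the number of equations nor the growth rate can be lowered. We do not settle the case $d\le2$.

The construction is based on the following observation. Place two sources of strength $r^{-2}$ on neighbouring balls of radius $r$, one in each of two components. For $d\ge3$ their potentials are bounded, and each creates a gradient of size $1/r$ at the other. Natural growth therefore allows such a pair to keep itself switched on, while a pair that has been off for a while stays off. About $r^{2-d}$ pairs have total strength one. This is the critical scaling of Cioranescu and Murat \cite{CM}.

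By the time $T^*$ our smooth solution has built infinitely many such families of pairs, with radii $r_j\to0$. At time $T^*+t_j$, where $t_j\downarrow0$, each pair of the $j$th family measures the heat produced by the finer families, and it stays on if that heat is small. A weak solution has an integrable right-hand side, so nearly all fine pairs must be off. But in that case they would have stayed on. This regress is the one in Yablo's paradox \cite{Y}, and the times $t_j$ play a role similar to that in Tsirelson's example \cite{Ts}.

Three difficulties have to be overcome. First, the measured quantity tends to zero with $j$, while (A2) forbids steep switches. We amplify it by a linear instability. Second, $f$ is continuous, so some pairs remain undecided. We give neighbouring pairs different thresholds, which makes the undecided ones rare. Third, the angle condition forces us to switch the sources off where their potential is large. A packing estimate shows that no solution can make use of this.

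\subsection{Preliminary results}
\label{sec2}

From now on $d\ge3$. By $p_\tau(x)$ we denote the heat kernel of $\Delta$ in $\BR^d$, and by $p^\Omega_\tau(x,\bar x)$ the Dirichlet heat kernel of $\Omega$.

\begin{df}
We call $u$ a solution of (\ref{eq1.1}) on $(0,T)$ if $u$ and its weak gradient $\nabla u$ are locally integrable, $f(\cdot,u,\nabla u)\in L^1((0,T)\times\Omega)$, and for a.e. $(t,x)$,
\begin{equation}
\label{duh}
u(t,x)=\int_\Omega p_t^\Omega(x,\bar x)\varphi(\bar x)\,d\bar x
+\int_0^t\!\!\int_\Omega p^\Omega_{t-t'}(x,\bar x)f(\cdot,u,\nabla u)(t',\bar x)\,d\bar x\,dt'.
\end{equation}
\end{df}

\begin{uw}
Our $f$ will vanish for $x$ outside a compact subset of $\Omega$. Then every weak solution $u\in L^2(0,T;H^1_0(\Omega))$ in the usual sense is a solution in the above sense. Indeed, $f(\cdot,u,\nabla u)$ is integrable by (A1). Formula (\ref{duh}) follows by testing with solutions of the backward Dirichlet problem whose right-hand sides belong to $C_c^\infty$.
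\end{uw}

The assumptions are invariant under translations and parabolic dilations, so we may assume that $[-4,4]^d\subset\Omega$. We put $Q=[-3,3]^d$ and write $x=(x_1,x')$. It is convenient to start at time $-1$, so that the singular time becomes $0$. For $\sigma\ge0$ defined on $(-1,\bar t)\times Q$, where $\bar t\le1$, we set
\[
G\sigma(t,x)=\int_{-1}^t\!\int_Qp^\Omega_{t-t'}(x,\bar x)\sigma(t',\bar x)\,d\bar x\,dt'.
\]

We fix three smooth functions. The function $\theta:\BR\to[0,1]$ is nondecreasing, with $\theta=0$ on $(-\infty,0]$ and $\theta=1$ on $[1,\infty)$. The function $\Psi:\BR\to[-1,1]$ is odd, nondecreasing and constant near $\pm\infty$, with $\Psi(q)=q$ for $|q|\le1/2$. The function $\eta\ge0$ is supported in $B(0,1)\subset\BR^d$ and has integral $1$. Except in (A1) and (A2), the letters $c,C$ denote positive constants that depend only on $d$ and these three functions.

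We use three standard facts. First, $p^\Omega\le p$, and for $x,\bar x\in Q$,
\begin{equation}
\label{ker}
|p_\tau(x-\bar x)-p_\tau^\Omega(x,\bar x)|+|\nabla_x(p_\tau(x-\bar x)-p^\Omega_\tau(x,\bar x))|\le C.
\end{equation}
This holds because the difference is caloric in $x\in\Omega$, vanishes at $\tau=0$, and is bounded by $\sup\{p_\tau(w):\tau>0,|w|\ge1\}$. Second, integrating $G\sigma(t,\cdot)$ over $[-4,4]^d$ gives
\begin{equation}
\label{mass}
\|\sigma\|_{L^1}\le C\|G\sigma\|_\infty.
\end{equation}
Third, summation over dyadic annuli shows that for a measure $\nu\ge0$,
\begin{equation}
\label{frost}
\nu(B(x,R))\le AR^{d-1}\mbox{ for all }R\ge\sqrt\tau\quad\Longrightarrow\quad p_\tau*\nu(x)\le CA\tau^{-1/2}.
\end{equation}

All sources of one component will lie in the half-space $\{x_1<0\}$, and all sources of the other in $\{x_1>0\}$. This prevents cancellation of gradients.

\begin{lm}
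\label{ign}
There is a nonincreasing function $\kappa:[1,\infty)\to(0,\infty)$ with the following property. Let $\sigma\ge0$ be integrable and vanish outside $\{\bar x\in Q:\mp\bar x_1>0\}$. Let $x\in Q$ and $\pm x_1\ge r>0$. If the integral of $\sigma$ over $[t-Rr^2,t-r^2]\times B(x,Rr)$ is at least $r^d/R$, then
\[
r|\partial_1G\sigma(t,x)|\ge\kappa(R)-Cr\|\sigma\|_{L^1}.
\]
\end{lm}
\begin{dow}
By (\ref{ker}), replacing $p^\Omega$ by $p$ changes $\partial_1G\sigma$ by at most $C\|\sigma\|_{L^1}$. Where $\sigma\ne0$ we have
\[
\mp\partial_1p_\tau(x-\bar x)=\frac{|x_1-\bar x_1|}{2\tau}\,p_\tau(x-\bar x)\ge0.
\]
If in addition $r^2\le\tau\le Rr^2$ and $|x-\bar x|\le Rr$, this is at least $(2R)^{-1}(4\pi R)^{-d/2}e^{-R^2/4}r^{-d-1}$.
\end{dow}

For $r>0$ and $a\in\BR^{d-1}$ put
\[
\eta^\pm_{r,a}(x)=r^{-2}\eta\Big(\frac{x-(\pm2r,a)}r\Big).
\]
This function has integral $r^{d-2}$. It is supported in $\{\pm x_1\ge r\}\cap B((0,a),3r)$.

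We now define a cloud of such pairs that keeps splitting. Let $\omega_1,\omega_2,\dots$ be independent and uniformly distributed on $\{-1,1\}^{d-1}$. For real $g\ge0$ set
\[
\Xi_g=\sum_{i\ge1}2^{-i}\theta(g-i+1)\,\omega_i,\qquad r(g)=2^{-g(d-1)/(d-2)}.
\]
For integer $g$ the variable $\Xi_g$ is uniformly distributed on the set $\Lambda_g$ of centres of the dyadic subcubes of $[-1,1]^{d-1}$ with side $2^{1-g}$. Each point of $\Lambda_g$ has probability $r(g)^{d-2}$. For $-1\le t<0$ define $g(t)$ by $r(g(t))=|t|$, and put
\[
\rho^\pm(t,x)=|t|^{2-d}\,\mathbb E\,\eta^\pm_{|t|,\Xi_{g(t)}}(x).
\]
For $t\ge0$ put $\rho^\pm=0$. For $t<0$, $\rho^\pm(t,\cdot)$ is a probability density supported in $Q$.

\begin{lm}
\label{cloud}
\begin{enumerate}[\rm(i)]
\item $\rho^\pm\le C|t|^{-2}$, $|\nabla\rho^\pm|\le C|t|^{-3}$ and $|\partial_t\rho^\pm|\le C|t|^{-4}$.
\item $G\rho^\pm\le C$.
\item Let $r\le c$. Suppose that either $t=-r$ and $x\in\supp\rho^\pm(t,\cdot)$, or $r=r(g)$ with integer $g$, $-r\le t\le-r+3r^2$ and $x\in\supp\eta^\pm_{r,a}$ for some $a\in\Lambda_g$. Then the integral of $\rho^\mp$ over $[t-2r^2,t-r^2]\times B(x,12r)$ is at least $2^{1-d}r^d$.
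\end{enumerate}
\end{lm}
\begin{dow}
The variable $\Xi_\infty=\sum2^{-i}\omega_i$ is uniform on $[-1,1]^{d-1}$, and $|\Xi_g-\Xi_\infty|\le C2^{-g}$. Hence
\begin{equation}
\label{prob}
\mathbb P(|\Xi_{g(t)}-x'|\le R)\le C(R^{d-1}+|t|^{d-2}).
\end{equation}
Moreover,
\begin{equation}
\label{speed}
\Big|\frac d{dt}\Xi_{g(t)}\Big|\le\frac{C2^{-g(t)}}{|t|}.
\end{equation}
These two estimates give (i).

Let $r=|t'|$, $t'<0$. Using (i) for $\tau\le r^2$, and (\ref{prob}) with (\ref{frost}) for $\tau\ge r^2$, we get
\[
p_\tau*\rho^\pm(t',\cdot)\le C\tau^{-1/2}+Cr^{d-2}(\tau+r^2)^{-d/2}.
\]
We integrate this with $\tau=t-t'\in(0,2)$. If $t<0$ and $\tau\le|t|$, then $|t|\le r\le2|t|$, and the second term contributes at most $C$. In all other cases $r\le2\tau$. The second term is then at most $C\tau^{d/2-2}$, which is integrable because $d\ge3$. This proves (ii).

In both cases of (iii), fixing the first $\lceil g(-r)\rceil$ digits $\omega_i$ suitably gives an event of probability at least $2^{1-d}r^{d-2}$ on which $|\Xi_{g(-r)}-x'|\le r$. For $t'\in[t-2r^2,t-r^2]$ we have $r/2\le|t'|\le2r$, and $|\Xi_{g(t')}-\Xi_{g(-r)}|\le r$ by (\ref{speed}). So the part of $\rho^\mp(t',\cdot)$ that comes from this event is supported in $B(x,12r)$. Its integral equals the probability of the event.
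\end{dow}

We next fix some constants, all depending only on $d$. Put $c_0=\kappa(10)/4$, and choose $N\ge10$ such that
\begin{equation}
\label{N}
\int_N^\infty\|\nabla p_\tau\|_\infty\,d\tau\le c_0/16.
\end{equation}
Let $\underline p(R)=\frac12\min\{p_\tau(x):1\le\tau\le R,\ |x|\le6\}$, and set
\[
c_1=\tfrac14\kappa(N+2^d+12),\qquad K=4/\underline p(3),\qquad c_2=\tfrac14\,\underline p(N+3).
\]
Two further parameters will be used: a large number $M\ge1$, fixed in Lemma \ref{late}, and a small number $\ve>0$. Throughout, $\ve$ is assumed to be small enough in terms of $M$. The constants $c,C$ depend on neither of them.

We choose times $t_j>0$ and integers $g_j$, $j\ge1$, and write
\[
r_j=r(g_j),\quad h_j=2^{1-g_j},\quad\ell_j=\sqrt{r_jh_j},\quad\delta_j=2^{-j}\sqrt{t_j},\quad L_j=2\lceil\log_2(1/\delta_j)\rceil+3.
\]
Note that $r_j/\ell_j=\ell_j/h_j\to0$ as $g_j\to\infty$. Choosing $t_1,g_1,t_2,g_2,\dots$ in this order, we can therefore arrange that for all $j$,
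\begin{equation}
\label{par1}
\sqrt{t_j}+\frac{r_j}{\ell_j}\le\ve2^{-j},\qquad\sum_{i>j}\Big(\sqrt{t_i}+\frac{r_i}{\ell_i}\Big)\le\ve\delta_j,
\end{equation}
\begin{equation}
\label{par2}
2^jh_j+r_j\sqrt{L_j+N+2}\le\ve t_j\delta_j,\qquad h_{j+1}\le\ell_j.
\end{equation}
In particular $t_j\le\ve\delta_j$, $t_{j+1}\le\ve^2t_j$ and $g_j\ge j$.

Define $\SSS_j$ inductively as the set of those $a\in\Lambda_{g_j}$ for which $|a-a'|\ge2\ell_i$ whenever $i<j$ and $a'\in\SSS_i$. We call its elements the sites of level $j$. For $a\in\SSS_j$ we write
\[
\eta^\pm_a=\eta^\pm_{r_j,a},\qquad B_a=B((0,a),\ell_j),\qquad m_a=r_j^{d-2}=(h_j/2)^{d-1}.
\]
The balls $B_a$, taken over all levels, are pairwise disjoint. The proportion of points of $\Lambda_{g_j}$ that have been excluded is at most $C\sum_i(\ell_i/h_i)^{d-1}\le C\ve$. Hence
\begin{equation}
\label{half}
\tfrac12\le\sum_{a\in\SSS_j}m_a\le1.
\end{equation}
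We split every row of $\Lambda_{g_j}$ in the direction $x_2$ into blocks of $2^j$ consecutive points. If $a$ has position $k\in\{0,\dots,2^j-1\}$ in its block, we give it the threshold
\[
\lambda_a=\sqrt{t_j}+k\delta_j.
\]

Given $x$, let $a_j(x)$ be a site of level $j$ that is closest to $x'$. We call it the near site of level $j$, and we call the other sites far. Let $U_J$ be the union of the balls $B_a$ of all levels $j>J$.

\begin{lm}
\label{sites}
For every $(t,x)$, every $J\ge0$ and every measurable set of times $I$,
\begin{equation}
\label{near}
\sum_{j>J}G\eta^\pm_{a_j(x)}(t,x)\le C\sum_{j>J}\frac{r_j}{\ell_j}+C\mathbf 1_{U_J}(x),
\end{equation}
\begin{equation}
\label{far}
\sum_{a\in\SSS_j,\ a\ne a_j(x)}G(\mathbf 1_I\eta_a^\pm)(t,x)\le C\sqrt{|I|}.
\end{equation}
\end{lm}
\begin{dow}
The potential $G\eta_a^\pm$ is dominated by the Newtonian potential of $\eta_a^\pm$. The latter is at most $C$ everywhere, and at most $C(r_j/\ell_j)^{d-2}$ outside $B_a$. Since $x$ lies in at most one ball $B_a$, we get (\ref{near}).

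Far sites satisfy $|a-x'|\ge h_j/2$. So the sum of their $\eta_a^\pm$ has integral at most $CR^{d-1}$ over $B(x,R)$ for every $R>0$. By (\ref{frost}) the left-hand side of (\ref{far}) is at most $C\int_{I\cap(-1,t)}(t-t')^{-1/2}dt'\le C\sqrt{|I|}$.
\end{dow}

\subsection{Nonexistence of weak solutions}
\label{sec3}

We first construct a system for two unknowns $v=(v^-,v^+)$ with nonnegative right-hand side $F(t,x,v,P)$. Here $P=(P^-,P^+)$ stands for $\nabla v$, and $P_1^\pm$ for $\partial_1v^\pm$. For $i=0,1$ and $r>0$ define the gate
\[
\chi^\pm_{i,r}=\theta\big((rP_1^\mp/c_i)^2-1\big).
\]
It vanishes if $r|P_1^\mp|\le c_i$, and it equals $1$ if $r|P_1^\mp|\ge2c_i$. The cloud enters the system through
\[
F_*^\pm=\rho^\pm\,\big[1-\theta(2-|t|/\ve)(1-\chi^\pm_{1,|t|})\big].
\]

At level $j$ we use the clock $s=(t-t_j)/r_j^2$ and the switches
\[
b_j=\theta\big((t+r_j)/r_j^2\big),\qquad\alpha_j=1-\theta(s-L_j),\qquad\psi_j=\theta(s-L_j-N-1).
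\]
We denote by $t_j'$ and $t_j''$ the times at which $s=L_j+N+1$ and $s=L_j+N+2$. By (\ref{par2}), $t''_j\le t_j+t_j^2$. Define a reference function, which does not depend on the unknown, by
\[
\bar v=G\Big(\rho^++\sum_j\sum_{a\in\SSS_j}b_j\alpha_j\eta_a^+\Big).
\]
For $a\in\SSS_j$ put $\xi_a=v^+-\bar v(t,x)-\lambda_a$ and
\begin{align*}
E_a^+&=\eta_a^+\,b_j\alpha_j\,\big[1+\tfrac12\theta(s)\Psi(K\xi_a)\big]\,\chi^+_{1,r_j},\\
E_a^-&=\eta_a^-\,b_j(1-\psi_j)\,\big[1-(1-\alpha_j)\,\theta(1+\xi_a/c_2)\big]\,\chi^-_{1,r_j},\\
\Pi_a^\pm&=\eta_a^\pm\,\psi_j\,\big[1-\theta(v^\pm-M)\big]\,\chi^\pm_{0,r_j}.
\end{align*}
We call $E_a$ the early term and $\Pi_a$ the late term of the site $a$. Finally,
\[
F^\pm=F_*^\pm+\sum_j\sum_{a\in\SSS_j}(E_a^\pm+\Pi_a^\pm).
\]

Thus a site of level $j$ is switched on at time $-r_j$, when the cloud passes through it. For $0\le s\le L_j$ it amplifies $\xi_a$. For $L_j+1\le s\le L_j+N+1$ its source in $v^+$ is off, and its source in $v^-$ is on only if $\xi_a$ is negative. After that the site is left to itself.

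We have $E_a^\pm+\Pi_a^\pm\le2\eta_a^\pm$, and $E_a$ vanishes for $t\notin[-t_j,2t_j]$. By Lemmas \ref{cloud} and \ref{sites} there is a constant $C_1$, independent of $M$ and $\ve$, such that
\begin{equation}
\label{early}
G\Big(\rho^\pm+2\sum_j\sum_{a\in\SSS_j}\mathbf 1_{[-t_j,2t_j]}\eta_a^\pm\Big)\le C_1.
\end{equation}

\begin{lm}
\label{smooth}
The function $F$ satisfies {\rm(A1)} and {\rm(A2)}. The component $F^\pm$ vanishes outside $\{x\in Q:\pm x_1>0\}$, and $F$ is bounded on $\{|x_1|\ge\delta\}$ for every $\delta>0$.
\end{lm}
\begin{dow}
Let $a\in\SSS_j$ and $r=r_j$. The function $\bar v$ enters $E_a$ only for $t_j\le t\le t_j''$. It is bounded by (\ref{early}), and in $(0,1)\times B_a$ it solves the heat equation with source $\alpha_j\eta_a^+$. By interior estimates it is smooth there, and $r|\nabla\bar v|+r^2|\partial_t\bar v|\le C$ at the points where it is used. So $E_a+\Pi_a$ and its derivatives in $P,v,x,t$ are bounded by a constant times $r^{-2}$ and $r^{-1},r^{-2},r^{-3},r^{-4}$, respectively. All of them vanish unless $r|P|\ge c_1$.

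By Lemma \ref{cloud}(i) the same is true of $F_*$ for $-\ve\le t<0$, with $r=|t|$. For $t\le-\ve$, $F_*$ and its first derivatives are bounded. Different sites have disjoint supports, so the bounds in (A1) and (A2) follow.

On a bounded set of $P$ only finitely many sites contribute, and $F_*$ vanishes near $t=0$. Hence $F$ is smooth. Finally, a pair of radius $r$ is supported in $\{|x_1|\le3r\}$, which gives the last assertion.
\end{dow}

\begin{lm}
\label{apriori}
Let $\vartheta(t,x)\in[0,1]$ be measurable. Suppose that $v=G\sigma$, where $\sigma=\vartheta F(\cdot,v,\nabla v)$ is integrable on $(-1,\bar t)\times Q$. Then $0\le v^\pm\le M_0:=C_1+M+1$ and $\|\sigma\|_{L^1}\le CM_0$.
\end{lm}
\begin{dow}
Let $w$ be the potential of the sum of the terms $\vartheta\Pi_a^\pm$ over finitely many levels. Its source is bounded. Since $w\le v^\pm$, this source vanishes on $\{w>M+1\}$. Testing the equation for $w$ with $(w-M-1)^+$ gives $w\le M+1$. Now let the number of levels increase, and use (\ref{early}) and (\ref{mass}).
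\end{dow}

Until the end of the proof of Proposition \ref{aux}, $v$ denotes a solution of
\begin{equation}
\label{sys}
v=G\sigma,\qquad\sigma=F(\cdot,v,\nabla v)\in L^1((-1,\bar t)\times Q),
\end{equation}
where $-1<\bar t\le1$. All terms of $F$ are evaluated along $v$, and $\sigma_a=E_a+\Pi_a$. By the last assertion of Lemma \ref{smooth}, the functions $v$, $\nabla v$ and $\sigma$ are continuous outside the hyperplane $\{x_1=0\}$.

For $r\le2\ve$ the error term in Lemma \ref{ign} is at most $CM_0\ve$, which is smaller than $2c_1\le2c_0$. Therefore the gate $\chi^\pm_{0,r}$ equals $1$ at $(t,x)$ whenever $\sigma^\mp$ satisfies the hypothesis of Lemma \ref{ign} with $R=10$. The same holds for $\chi^\pm_{1,r}$ with $R=N+2^d+12$.

\begin{lm}
\label{open}
We have $F_*^\pm=\rho^\pm$. For $a\in\SSS_j$ we have $\chi^\pm_{1,r_j}=1$ for $-r_j\le t\le t_j''$ and $x\in\supp\eta_a^\pm$.
\end{lm}
\begin{dow}
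The first assertion is trivial for $t\le-2\ve$. If it holds up to time $t-t^2$, where $-2\ve<t<0$, then it holds at time $t$ by Lemmas \ref{cloud}(iii) and \ref{ign}. By induction it holds for all $t<0$.

Let $r=r_j$. For $-r\le t\le-r+3r^2$ the second assertion again follows from Lemmas \ref{cloud}(iii) and \ref{ign}. Let $t\ge-r+3r^2$, and suppose that the assertion holds up to time $t-r^2$. If $s\le L_j$, then $\sigma_a^\mp\ge\frac12\eta_a^\mp$ on $[t-2r^2,t-r^2]$. If $L_j\le s\le L_j+N+2$, the same inequality holds while the clock runs through $[L_j-2,L_j-1]$. In both cases Lemma \ref{ign} gives the assertion at time $t$.
\end{dow}

The next lemma says that in the late phase a site cannot restart, and cannot stay alive without producing heat.

\begin{lm}
\label{memory}
Let $a\in\SSS_j$ and $r=r_j$.
\begin{enumerate}[\rm(i)]
\item If $\Pi_a^\pm(t,\cdot)\not\equiv0$, then $\int_{t-Nr^2}^t\int\sigma_a^\mp\ge c_3r^d$, where $c_3>0$ depends only on $d$.
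\item If $t\ge t_j''$ and $\Pi_a(t,\cdot)\not\equiv0$, then $\int_I\int\Pi_a^+\ge c\,m_a|I|$ for every interval $I\subset[t_j'',t]$ with $|I|\ge3Nr^2$.
\end{enumerate}
\end{lm}
\begin{dow}
(i) At some $x\in\supp\eta_a^\pm$ we have $r|\partial_1v^\mp(t,x)|>c_0$. The function $v^\mp-G\sigma_a^\mp$ takes values in $[0,M_0]$ and is caloric in $(0,\bar t)\times B_a$. Since $t\ge t_j\ge\ell_j^2$, it contributes at most $CM_0r/\ell_j\le c_0/4$ to $r|\partial_1v^\mp|$.

In $G\sigma_a^\mp$, replacing $p^\Omega$ by $p$ costs at most $Cr^{d-1}\le c_0/8$ by (\ref{ker}). The times before $t-Nr^2$ then contribute at most $c_0/8$ by (\ref{N}). So the remaining times contribute at least $c_0/2$. The point $x$ is at distance at least $2r$ from $\supp\eta_a^\mp$, and $|\nabla p_\tau(w)|\le Cr^{-d-1}$ for $|w|\ge2r$ and all $\tau$. This gives (i).

(ii) At every time, $\int\sigma_a^\mp\,dx\le2r^{d-2}$. So by (i), if $\sigma_a^\pm(t',\cdot)\not\equiv0$ and $t'\ge t''_j$, then $\sigma_a^\mp$ is nonzero at some time in $[t'-Nr^2,t'-c_3r^2/4]$. Starting from $t$, we obtain a decreasing sequence of such times with alternating signs. Its gaps are at most $Nr^2$, and it continues until it passes $t_j''$.

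Let $I\subset[t_j'',t]$ be a closed interval of length $3Nr^2$. Its last two thirds contain a time of this sequence at which $\sigma_a^-=\Pi_a^-$ is nonzero. By (i), $\int_I\int\Pi_a^+\ge c_3r^d$. For a longer interval we add up over disjoint subintervals.
\end{dow}

Let $\Pi_{>j}$ be the sum of the late terms of all levels $i>j$. For $a\in\SSS_j$ put
\[
W_j=G\Pi^+_{>j},\qquad D_a=[t_j,t_j'']\times B((0,a),3r_j).
\]
The fate of the site $a$ is decided by the values of $W_j$ on $D_a$.

\begin{lm}
\label{decision}
Let $a\in\SSS_j$ and $2t_j<\bar t$.
\begin{enumerate}[\rm(i)]
\item If $W_j\ge\lambda_a+\delta_j$ on $D_a$, then $\Pi_a\equiv0$.
\item If $W_j\le\lambda_a-2\delta_j$ on $D_a$, and $v^\pm\le M$ everywhere, then $\Pi_a^\pm=\eta_a^\pm$ for $2t_j\le t<\bar t$.
\end{enumerate}
\end{lm}
\begin{dow}
Write $r=r_j$ and $L=L_j$. Let
\[
e_a=G\big(\tfrac12\eta_a^+\alpha_j\theta(s)\Psi(K\xi_a)\big),
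\]
and define $e_{a'}$ in the same way for the other sites. By Lemma \ref{open},
\[
v^+-\bar v=\sum_{a'}e_{a'}+\sum_{a'}G\Pi^+_{a'}.
\]
On $D_a$ the levels $i<j$ do not contribute to these sums. The late terms of level $j$ contribute a nonnegative amount, which vanishes for $t\le t_j'$. Since $D_a$ lies over $B_a$, which does not meet $U_j$, Lemma \ref{sites}, (\ref{par1}) and (\ref{par2}) give
\[
\sum_{a'\ne a}|e_{a'}|\le Cr\sqrt{L+1}+C\sum_{i>j}\Big(\sqrt{t_i}+\frac{r_i}{\ell_i}\Big)\le\delta_j\quad\mbox{on }D_a.
\]
Hence $\xi_a=e_a+\beta$ on $D_a$, where $\beta\ge0$ in case (i), and $\beta\le-\delta_j$ for $t\le t_j'$ in case (ii).

(i) Since $\Psi(K(e_a+\beta))\ge-C\max(-e_a,0)$, Gronwall's lemma applied to $\sup_x\max(-e_a,0)$ shows that $e_a\ge0$. Thus $\xi_a\ge0$ on $D_a$, and so $E_a=0$ for $s\ge L+1$. In particular $\sigma_a=0$ on $[t_j'-Nr^2,t_j']$.

Suppose that $\Pi_a\not\equiv0$, and let $t_*\ge t_j'$ be the infimum of the times at which it is nonzero. For $t$ slightly larger than $t_*$, the integral of $\sigma_a^\mp$ over $[t-Nr^2,t]\times Q$ is at most $2r^{d-2}(t-t_*)$. This contradicts Lemma \ref{memory}(i).

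(ii) The same use of Gronwall's lemma shows that $H=-e_a\ge0$. Hence the source of $H$ is at least
\[
\tfrac12\eta_a^+\alpha_j\theta(s)\Psi(K(H+\delta_j))\ge0.
\]
By (\ref{ker}), for $R\le N+3$ we have $p^\Omega_\tau(x,\bar x)\ge\underline p(R)r^{-d}$ whenever $r^2\le\tau\le Rr^2$ and $x,\bar x\in B((0,a),3r)$. Let $\mu_k$ be the infimum of $H$ over this ball and $k\le s\le k+1$. For $1\le k\le L-1$ we obtain
\[
\mu_{k+2}\ge\tfrac12\underline p(3)\,\Psi(K(\mu_k+\delta_j))\ge\min\{2(\mu_k+\delta_j),\,1/K\}.
\]
By the choice of $L$ it follows that $\mu_{L-2}\ge1/K$. So the source of $H$ is at least $\frac14\eta_a^+$ for $L-2\le s\le L-1$. Consequently $H\ge c_2$ on the ball for $L\le s\le L+N+1$. There $\xi_a\le-c_2$, and therefore $\sigma_a^-=\eta_a^-$.

Now measure time from $t_j'$ in units of $r^2$, and apply Lemma \ref{ign} with $R=10$. Since $\sigma_a^-=\eta_a^-$ on $[-2,-1]$, the gate $\chi^+_{0,r}$ equals $1$ on $\supp\eta_a^+$ during $[0,8]$. As $v^+\le M$, this gives $\Pi_a^+=\eta_a^+$ on $[1,8]$. This in turn gives $\Pi_a^-=\eta_a^-$ on $[3,8]$. If both equalities hold on $[3,k]$ with $k\ge8$, the same lemma extends them to $[3,k+1]$.
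\end{dow}

We now show that the sites which are still active cannot crowd together. Let $\AAA_j(t)$ be the set of $a\in\SSS_j$ with $\Pi_a(t,\cdot)\not\equiv0$ if $2t_j\le t<\bar t$. For $t<2t_j$ let $\AAA_j(t)=\emptyset$.

\begin{lm}
\label{packing}
For all $t<\bar t$, $x'\in\BR^{d-1}$ and $R>0$,
\[
\sum_{j:\,t_j\le R^2}\ \sum_{a\in\AAA_j(t),\ |a-x'|\le R}m_a\le CR^{d-1}.
\]
\end{lm}
\begin{dow}
Let $a\in\AAA_j(t)$. By Lemma \ref{decision}(i), at some point of $D_a$ we have $W_j<\lambda_a+\delta_j\le2\sqrt{t_j}$. Let $a'\in\AAA_i(t)$, where $i>j$ and $|a'-a|\le\sqrt{t_j}$. By Lemma \ref{memory}(ii), the integral of $\Pi^+_{a'}$ over $[t_j/4,t_j/2]\times Q$ is at least $c\,m_{a'}t_j$. By (\ref{ker}), the site $a'$ therefore contributes at least $c\,m_{a'}t_j^{1-d/2}$ to $W_j$ at every point of $D_a$. Hence
\begin{equation}
\label{local}
\sum_{i\ge j}\ \sum_{a'\in\AAA_i(t),\ |a'-a|\le\sqrt{t_j}}m_{a'}\le Ct_j^{(d-1)/2}.
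\end{equation}
For the term $i=j$ we have used only that $h_j\le\sqrt{t_j}$.

Go through the sites appearing in the statement in order of increasing level. Select a site unless it lies within distance $\sqrt{t_i}$ of a previously selected site of some level $i$. Then every site is counted in the sum (\ref{local}) of some selected site. The balls in $\BR^{d-1}$ of radius $\sqrt{t_i}/2$ around the selected sites are disjoint, and they lie in the ball of radius $2R$ around $x'$. Summing (\ref{local}) over the selected sites proves the lemma.
\end{dow}

\begin{lm}
\label{late}
For $J\ge0$, $0<\delta\le2$ and $t<\bar t$,
\begin{equation}
\label{lateest}
G(\mathbf 1_{[t-\delta,t]}\Pi^\pm_{>J})(t,x)\le C\sqrt\delta+C\sum_{j>J}\Big(\sqrt{t_j}+\frac{r_j}{\ell_j}\Big)+C\mathbf 1_{U_J}(x).
\end{equation}
Consequently, $M$ can be fixed so that every solution of {\rm(\ref{sys})} satisfies $v^\pm\le M$.
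\end{lm}
\begin{dow}
The near sites are estimated by (\ref{near}). For the far sites of level $j$, the times $t'\in[t_j,2t_j]\cup[t-t_j,t]$ contribute at most $C\sqrt{t_j}$ by (\ref{far}).

What remains at time $t'=t-\tau$ comes from sites $a\in\AAA_j(t')$ with $t_j\le\tau$. By Lemma \ref{packing}, the sum of their sources has integral at most $CR^{d-1}$ over $B(x,R)$ for all $R\ge\sqrt\tau$. By (\ref{frost}) they contribute at most $C\int_0^\delta\tau^{-1/2}d\tau$. This proves (\ref{lateest}).

For $J=0$ and $\delta=2$, the right-hand side of (\ref{lateest}) is bounded by a constant $C_2$ that does not depend on $M$ or $\ve$. In view of (\ref{early}) we take $M=C_1+C_2+1$, and then we fix $\ve$.
\end{dow}

\begin{stw}
\label{aux}
For $\bar t=0$, problem {\rm(\ref{sys})} has exactly one solution. It is bounded, and it is smooth on $[-1,0)\times\Omega$. For $0<\bar t\le1$, problem {\rm(\ref{sys})} has no solution.
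\end{stw}
\begin{dow}
For $t<0$, Lemma \ref{open} shows that every solution has the source
\[
\sigma_0^\pm=\rho^\pm+\sum_j\sum_{a\in\SSS_j}b_j\eta_a^\pm.
\]
Conversely, the estimates in the proof of that lemma apply to $v=G\sigma_0$, so this function solves (\ref{sys}) on $(-1,0)$. It is bounded by (\ref{early}). It is smooth because only finitely many levels are switched on before any given $t<0$.

Suppose now that $v$ is a solution with $\bar t>0$. We consider only levels $j\ge3$ with $4t_j<\bar t$. Call a site of such a level dead if $W_j\ge\lambda_a+\delta_j$ on $D_a$, surviving if $W_j\le\lambda_a-2\delta_j$ on $D_a$, and undecided otherwise. By Lemmas \ref{decision} and \ref{late}, dead sites have $\Pi_a\equiv0$, and surviving sites have $\Pi^\pm_a=\eta^\pm_a$ on $[\bar t/2,\bar t)$. Let $S_j$ be the sum of $m_a$ over the surviving sites of level $j$. Since $\sigma$ is integrable,
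\begin{equation}
\label{finite}
\sum_jS_j<\infty.
\end{equation}

We first show that undecided sites are rare. Write $W_j=W_j^{\rm old}+W_j^{\rm new}$, where $W_j^{\rm old}$ is the potential of the restriction of $\Pi^+_{>j}$ to the times $t'\le t_j-t_j^2$. For $a\in\SSS_j$, (\ref{lateest}) with $\delta=2t_j^2$ and (\ref{par1}) give
\begin{equation}
\label{new}
0\le W_j^{\rm new}\le Ct_j+C\ve\delta_j\le\delta_j\quad\mbox{on }D_a.
\end{equation}
The function $W_j^{\rm old}$ is bounded by $M$ and is caloric for $t>t_j-t_j^2$. So on $[t_j,t_j'']\times Q$ we have $|\nabla W_j^{\rm old}|\le CM/t_j$ and $|\partial_tW_j^{\rm old}|\le CM/t_j^2$. By (\ref{par2}), the oscillation of $W_j^{\rm old}$ on the union of the sets $D_a$ over the sites of one block is at most $\delta_j$.

Hence for each block there is a number $w$ such that $w\le W_j\le w+2\delta_j$ on these sets. A site of the block can be undecided only if $w-\delta_j<\lambda_a<w+4\delta_j$. This holds for at most five of the $2^j$ thresholds in the block. So the sum of $m_a$ over the undecided sites of level $j$ is at most $5\cdot2^{-j}$. Together with (\ref{finite}) this shows that for all $t'$,
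\begin{equation}
\label{tail}
\int_Q\Pi^+_{>j}(t',x)\,dx\le\epsilon_j:=\sum_{i>j}(S_i+5\cdot2^{-i}),\qquad\mbox{and}\quad\epsilon_j\to0.
\end{equation}

We now show that almost all sites survive. For $\tau\ge t_j^2\ge h_j^2$, (\ref{frost}) gives
\[
\sum_{a\in\SSS_j}m_a\,p_\tau((0,a)-\bar x)\le C\tau^{-1/2}\quad\mbox{for all }\bar x.
\]
Late terms vanish for $t'\le0$, so (\ref{tail}) yields
\[
\sum_{a\in\SSS_j}m_aW_j^{\rm old}(t_j,(0,a))\le C\epsilon_j\sqrt{t_j}.
\]
By Chebyshev's inequality, the sites with $W_j^{\rm old}(t_j,(0,a))>\frac12\sqrt{t_j}$ have total weight $\sum m_a\le C\epsilon_j$. For every other site, (\ref{new}) and the bound on the oscillation give
\[
W_j\le\tfrac12\sqrt{t_j}+2\delta_j\le\sqrt{t_j}-2\delta_j\le\lambda_a-2\delta_j\quad\mbox{on }D_a,
\]
where we have used $j\ge3$. So every other site survives. By (\ref{half}), $S_j\ge\frac12-C\epsilon_j$. This contradicts (\ref{finite}).
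\end{dow}

\begin{tw}
\label{main}
Let $d\ge3$, $n\ge2$ and $\gamma\in(0,\pi/2)$, and let $\Omega\subset\BR^d$ be a nonempty open set. There exist $T^*>0$, $\varphi\in C_c^\infty(\Omega;\BR^n)$ and a function
\[
f:[0,\infty)\times\Omega\times\BR^n\times\BR^{n\times d}\to\BR^n
\]
which satisfies {\rm(A1)--(A4)} and vanishes for $(t,x,y)$ outside a compact set, such that the following holds.
\begin{enumerate}[\rm(i)]
\item Problem {\rm(\ref{eq1.1})} has exactly one solution on $(0,T^*)$. It is bounded, and it is smooth on $[0,T^*)\times\Omega$.
\item For every $T>T^*$, problem {\rm(\ref{eq1.1})} has no solution on $(0,T)$. In particular, it has no weak solution in $L^2(0,T;H^1_0(\Omega))$.
\end{enumerate}
\end{tw}
\begin{dow}
We keep the normalization of Section \ref{sec2}, with initial time $-1$. Let $\mathbf e=(1,\dots,1)\in\BR^n$. Choose an invertible $n\times n$ matrix $A$ whose columns have positive entries and make an angle at most $\gamma/2$ with $\mathbf e$. Choose $\varphi_0\in C_c^\infty(\Omega)$ with $\varphi_0\ge0$ and $\varphi_0=1$ near $Q$. Let $h$ be the solution of the Dirichlet problem for the heat equation with $h(-1,\cdot)=\varphi_0$. It is smooth and has a positive minimum on $[-1,2]\times Q$.

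Let $\Theta(t,V)\in[0,1]$ be smooth, equal to $1$ if $t\le1$ and $|V|\le2M_0$, and equal to $0$ if $t\ge2$ or $|V|\ge3M_0$. We regard $F$ as an $\BR^n$-valued function that depends only on the first two components of $V$ and $P$, and whose last $n-2$ components vanish. For a large number $\Lambda$ put $\varphi=\Lambda\varphi_0\mathbf e$ and
\[
f(t,x,y,z)=-\Theta(t,V)\,AF(t,x,V,P),
\]
where
\[
V=A^{-1}(\Lambda h\,\mathbf e-y),\qquad P=A^{-1}(\Lambda\,\mathbf e\otimes\nabla h-z).
\]

Conditions (A1) and (A2) follow from Lemma \ref{smooth}. The vector $-f$ is a nonnegative combination of the columns of $A$. So it has nonnegative entries and makes an angle at most $\gamma/2$ with $\mathbf e$. Where $f\ne0$ we have $y=\Lambda h\mathbf e-AV$ with $|V|\le3M_0$. For large $\Lambda$ such a vector has positive entries and makes an angle at most $\gamma/2$ with $\mathbf e$. This gives (A3) and (A4).

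Let $\bar t\le1$. A function $u$ is a solution on $(-1,\bar t)$ if and only if $V=A^{-1}(\Lambda h\mathbf e-u)$ satisfies $V=G\sigma$ with integrable $\sigma=\Theta F(\cdot,V,\nabla V)$. In that case the last $n-2$ components of $V$ vanish, and $|V|\le2M_0$ by Lemma \ref{apriori}. Hence $\Theta=1$ along $V$. So solutions of (\ref{eq1.1}) correspond exactly to solutions of (\ref{sys}). A solution on a longer interval restricts to a solution on $(-1,1)$. Both assertions now follow from Proposition \ref{aux}.
\end{dow}

\begin{uw}
\label{defect}
Consider the approximation used in \cite{K1}, in which $f$ is replaced by $f_m=mf/(|f|\vee m)$. In our example the approximate problems have global solutions $u_m$, and these satisfy (\ref{eq1.3}). Thus $f_m(\cdot,u_m,\nabla u_m)$ is bounded in $L^1$, and it is locally uniformly bounded outside $\{x_1=0\}$. Along a subsequence, $u_m$ and $\nabla u_m$ therefore converge locally uniformly outside this hyperplane. The limit $u$ satisfies (\ref{duh}) with $f(\cdot,u,\nabla u)+\nu$ in place of $f(\cdot,u,\nabla u)$, where $\nu$ is a finite measure carried by the hyperplane. By Theorem \ref{main}, $\nu$ does not vanish on $[0,T)$ for any $T>T^*$. So smooth data produce a measure on the right-hand side, and no other choice of approximation can remove it.
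\end{uw}

\subsection{Probabilistic solutions}
\label{sec4}

In this section $\Omega=\BR^d$, and $(X,P_x)$ is the diffusion generated by $\Delta$. The following definition is that of \cite{XZ}, with time reversed.

\begin{df}
A Markovian solution on $[0,T]$ is a pair $(u,w)$ of Borel functions on $[0,T]\times\BR^d$ with the following property. For every $(t,x)$, the processes $Y_s=u(t-s,X_s)$ and $Z_s=w(t-s,X_s)$ are such that $P_x$-a.s. $Y$ is continuous, $\int_0^t|Z_s|^2ds<\infty$, and
\begin{equation}
\label{bsde}
Y_s=\varphi(X_t)+\int_s^tf(t-s',X_{s'},Y_{s'},Z_{s'})\,ds'-\int_s^tZ_{s'}\,dX_{s'},\quad0\le s\le t.
\end{equation}
The solution is called bounded if $u$ is bounded.
\end{df}

\begin{wn}
Let $f$, $\varphi$ and $T^*$ be those constructed in Theorem {\rm\ref{main}}. For $T>T^*$ there is no bounded Markovian solution on $[0,T]$.
\end{wn}
\begin{dow}
Suppose that $(u,w)$ is such a solution, and put $\tilde f=f(\cdot,u,w)$. All components of $\tilde f$ are nonpositive. We localize the stochastic integral in (\ref{bsde}), take expectations, and pass to the limit by bounded and monotone convergence. This gives (\ref{duh}) with $\tilde f$ as the source. Since $u$ is bounded, $\tilde f$ is integrable, by the argument that gave (\ref{mass}). Hence $\nabla u$ is locally integrable.

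Outside $\{x_1=0\}$ the function $\tilde f$ is locally bounded. There $\partial_tu$ and $\nabla^2u$ belong to $L^q_{loc}$ for every $q<\infty$. The It\^o--Krylov formula \cite[Section 2.10]{Kr} and the uniqueness of the semimartingale decomposition give $w=\nabla u$ a.e. So $u$ is a solution of (\ref{eq1.1}) on $(0,T)$, contrary to Theorem \ref{main}.
\end{dow}

We make no claim about solutions of (\ref{bsde}) that depend on the whole path of $X$.

\begin{uw}
In \cite{XZ}, uniform H\"older estimates and existence are derived from a Lyapunov function $h$. The defining inequality for $h$ is written there with $Dh$ and $f$ evaluated at the same point $y$. In that form it follows from (\ref{eq1.2}), with $h$ a multiple of $|y|^2$. Hole filling, however, applies $h$ to $u-c$, where $c$ is a local mean of $u$. It therefore needs the inequality with $h(y-c)$ in place of $h(y)$. This makes no difference if $f$ is independent of $y$, or if $h$ comes from a structure condition that is invariant under translations in $y$, such as that of \cite{BF}. For general $f$ the stronger form is necessary.

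This can be seen already from the elementary part (i) of Theorem \ref{main}. By Lemmas \ref{ign} and \ref{cloud}(iii), the smooth solution oscillates by a fixed amount on balls whose radius is of order $T^*-t$. Up to time $T^*-2/m$ it coincides with the solution for the generator $\theta(m(T^*-t)-1)f$, and these generators satisfy (A1) and (\ref{eq1.2}) uniformly in $m$. So (\ref{eq1.2}) gives no uniform H\"older estimate. Part (ii) shows that it does not give existence either.
\end{uw}

\end{document}
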